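\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\half}{\frac{1}{2}}
\newcommand{\thalf}{\tfrac{1}{2}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Weyl and sub-Weyl hybrid bounds for twisted CM $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a CM newform $f$ of prime level $q$ and a character $\chi$ of prime modulus $p$, we prove the Weyl bound for $L(\frac12,f\times\chi)$ throughout the range $p^{1/2}\le q<p$, and a power saving over it for $p^{5/8+\eta}\le q\le p^{1-\eta}$. The same holds for Rankin--Selberg $L$-functions of a fixed Maass form with ring class characters of discriminant $-qp^2$. In both cases we go below the Burgess exponent for all $3<q<p$.
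\end{abstract}

\maketitle

\section{Introduction}

Take two distinct odd primes $q$ and $p$, a holomorphic newform $f$ of level $q$, and a nontrivial Dirichlet character $\chi$ modulo $p$. The conductor of $L(s,f\times\chi)$ is $qp^2$, and we would like an estimate
\[
L(\thalf,f\times\chi)\ll (qp^2)^{\kappa+\epsilon}
\]
with $\kappa$ as small as possible while both primes grow. The landmarks are the convexity exponent $\frac14$, the Burgess exponent $\frac3{16}$ and the Weyl exponent $\frac16$. Without any condition on $q$, $p$ or the nebentypus, Yang \cite{yang} has obtained $\kappa=\frac14-\frac1{120}$. For $q$ small one has the bound
\[
L(\thalf,f\times\chi)\ll (qp)^\epsilon\big(q^{\frac14}p^{\frac38}+q^{\frac12}p^{\frac14}\big)
\]
of Blomer and Harcos \cite{blohar}. For trivial nebentypus, Khan \cite{khan1} used a second moment to show that
\[
L(\thalf,f\times\chi)\ll (qp)^\epsilon\big(q^{\frac12}+p^{\frac12}\big).
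\]
This has the Weyl exponent, but only at the single point $q=p^{1+o(1)}$. With a fourth moment, and assuming the Ramanujan Conjecture, he reached the Burgess exponent at $q=p^{2+o(1)}$ in \cite{khan2}.

It is natural to ask whether the Weyl exponent can be attained on a whole interval of values of $\log q/\log p$, and whether it can be beaten. We answer both questions for forms with complex multiplication.

\begin{theorem}\label{main}
Let $3<q<p$ be primes, let $f$ be a CM newform of weight $k\ge1$ and level $q$, and let $\chi$ be a nontrivial character modulo $p$. For every integer $r\ge2$ we have
\[
L(\thalf,f\times\chi)\ll_{k,r,\epsilon}(qp^2)^{\frac16+\epsilon}\Big(\Big(\frac qp\Big)^{\frac{r-2}{12r+12}}+p^{\frac1{24}}q^{-\frac{r+1}{24r-12}}\Big).
\]
\end{theorem}
\noindent The choice $r=2$ gives the Weyl bound for all $p^{1/2}\le q<p$. The choice $r=3$ gives some $\kappa<\frac16$ for $p^{5/8+\eta}\le q\le p^{1-\eta}$, for any fixed $\eta>0$. The choice $r=4$ gives $\kappa=\frac16-\frac1{438}$ at $q=p^{21/26+o(1)}$.

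A CM newform of prime level $q$ comes from an unramified Hecke character $\xi_0$ of $\mathbb{Q}(\sqrt{-q})$, where $q\equiv3\bmod4$. Its twist by $\chi$ comes from $\xi_0\cdot(\chi\circ\N)$, which has conductor $(p)$. So Theorem \ref{main} is contained in part (a) of the next result.

\begin{theorem}\label{general}
Let $3<q<p$ be primes with $q\equiv3\bmod 4$, and let $K=\mathbb{Q}(\sqrt{-q})$. Let $\B$ be either of the quantities
\begin{align}
\label{B1}\B&=p\Big(\frac qp\Big)^{\frac{r}{2r+2}}+p^{\frac34}q^{\frac{r-1}{4r-2}}, &&\text{where } r\ge2\text{ is an integer},\\
\label{B2}\B&=p^{\frac{23}{32}}q^{\frac14}, &&\text{provided that } q\le p^{\half}.
\end{align}
(a) If $\xi$ is a unitary Hecke character of $K$ with conductor $(p)$ and infinity type $m\in\mathbb{Z}$, then
\[
|L(\thalf+it,\xi)|^2\ll_{m,t,r,\epsilon}p^\epsilon\B.
\]
(b) If $g$ is a Hecke--Maass cusp form for $SL_2(\mathbb{Z})$ and $\xi$ is a ring class character of $K$ of conductor $p$, then
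\[
L(\thalf,g\times\xi)\ll_{g,r,\epsilon}p^\epsilon\B.
\]
\end{theorem}
\noindent The $L$-function in (b) has degree four and conductor $(qp^2)^2$. It therefore satisfies Weyl and sub-Weyl bounds in the same ranges as above. Using \eqref{B2} for $q\le p^{1/2}$, we also get
\[
L(\thalf,g\times\xi)\ll (qp^2)^{\frac38-\frac1{64}+\epsilon}\qquad\text{for all }3<q<p,
\]
which is below the Burgess exponent even when the field is fixed. Part (a) applies to the Dedekind zeta function of a cubic field of discriminant $-qp^2$, since this equals $\zeta(s)L(s,\xi)$ for a cubic ring class character $\xi$ of conductor $p$.

The values in (b) govern the distribution of sparse orbits of Heegner points. Subconvexity for them goes back to Michel \cite{michel} and Harcos and Michel \cite{harmic}. The best general bound is $(qp^2)^{\frac12-\frac1{60}+\epsilon}$, proved in \cite{yang} by refining work of Humphries and Yang \cite{humyan}. Weyl bounds at prime moduli were obtained from cubic moments by Conrey and Iwaniec \cite{coniwa} and by Petrow and Young \cite{petyou}. The Weyl exponent has been crossed for Dirichlet $L$-functions to high prime power moduli by Mili\'cevi\'c \cite{mil}, and for $GL(2)$ in the $t$-aspect by Holowinsky, Munshi, Sharma and Streipel \cite{hmss}. We know of no earlier sub-Weyl bound for a cuspidal $L$-function of degree at least two whose conductor is a bounded product of large primes.

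Our results have definite limits. The prime $q$ enters the proof as the discriminant of a torus, so we obtain nothing for newforms of level $q$ without CM. In particular the forms in Theorem \ref{main} have quadratic nebentypus and are not those of \cite{khan1,khan2}. We also do not reach the Weyl exponent for $q<p^{1/2}$, and we do not treat $q>p$.

Here is an outline of the argument. Both $L$-values are squares of periods over CM points of discriminant $-q$ with level $p$ structure. We amplify \cite{dfi} in the space of forms of level $p$. This enlargement of the level follows Bykovski\u{\i} \cite{byk} and \cite{blohar,fkm1}, and the formulation by periods follows Venkatesh \cite{ven}. A calculation of the kind found in \cite{grozag,micram,feiwhi} turns the off-diagonal into a sum
\[
\sum_{u-v=qw}\alpha_u\beta_vx_wH(v/u),
\]
where $H$ is a hypergeometric sum modulo $p$ and $x_w$ comes from the amplifier. The usual treatment bounds such sums term by term. We find cancellation in them for arbitrary $\alpha$, $\beta$ and $x$.

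The point is that $w\le W$ is much shorter than $u$ and $v$, and that $H(v/u)$ is homogeneous. As a result, the sum splits into bilinear forms in the small matrices
\[
M(y)=\Big(x_{i-j}H\Big(\frac{y+j}{y+i}\Big)\Big)_{|i|,|j|\le W},
\]
which depend on just one parameter $y\in\F_p$. By the trace method and Deligne's theorem, their norms behave on average over $y$ much like those of random matrices. The shifts that produce these matrices are modelled on those of Burgess \cite{bur}. Other uses of the trace method on arithmetic sums may be found in \cite{helrad,blopas}.

The letter $\epsilon$ denotes an arbitrarily small positive quantity whose value can change between lines. Implied constants may depend on $\epsilon$, $r$, $m$, $t$ and $g$, and we assume that $p$ is large in terms of these.


\section{Background}

\subsection{Hecke characters and $L$-functions}
Let $\OO$ be the ring of integers of $K\subset\mathbb{C}$, and put $\delta=\sqrt{-q}$. The units of $\OO$ are $\pm1$. The class number is odd, by genus theory, and is $O(q^{\half+\epsilon})$. Fix a set $\mathcal{R}$ of integral ideals, coprime to $pq$, which represents the class group.

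The hypothesis on $\xi$ means that for $z\in K$ coprime to $p$ we have
\[
\xi(z\OO)=\psi(z)(z/|z|)^m,
\]
where $\psi$ is a primitive character of $(\OO/p\OO)^\times$. We extend $\psi$ and $\xi$ by zero. Ring class characters of conductor $p$ are the case in which $m=0$ and $\psi$ is trivial on $\F_p^\times$.

The function $L(s,\xi)$ is entire and has conductor $qp^2$. Put $X_0=q^\half p^{1+\epsilon}$. By the approximate functional equation \cite[Theorem 5.3]{iwakow} and a smooth partition of unity,
\begin{align}\label{afe}
L(\thalf+it,\xi)\ll 1+p^\epsilon\sup_{V}\sup_{X\le X_0}\frac1{\sqrt X}\Big|\sum_{\fn}\xi(\fn)V\Big(\frac{\N\fn}{X}\Big)\Big|,
\end{align}
where $V$ runs over smooth functions supported in $[1,2]$ with $V^{(j)}\ll_j1$.

\subsection{Lattices and Hecke operators}
We regard $G=SL_2(\mathbb{R})$ as the group of maps $z\mapsto az+b\overline z$ of $\mathbb{C}$ with $|a|^2-|b|^2=1$, and we fix a Haar measure on it. Let $\mathcal{L}\cong G/SL_2(\mathbb{Z})$ be the space of lattices in $\mathbb{C}$ up to positive real scaling.

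We work with functions $\Phi(\Lambda,\lambda)$ of a lattice $\Lambda$ and a nonzero element $\lambda\in\Lambda/p\Lambda$, which satisfy $\Phi(y\Lambda,y\lambda)=\Phi(\Lambda,\lambda)$ for $y>0$. The inner product is
\[
\langle\Phi,\Psi\rangle=\frac1{p-1}\int_{\mathcal{L}}\sum_{\lambda}\Phi(\Lambda,\lambda)\overline{\Psi(\Lambda,\lambda)}\,d\Lambda.
\]
We say that $\Phi$ has weight $m$ if $\Phi(e^{i\theta}\Lambda,e^{i\theta}\lambda)=e^{im\theta}\Phi(\Lambda,\lambda)$. The period to be estimated is
\[
P(\Phi)=\frac1{p-1}\sum_{\fa\in\mathcal{R}}\overline\xi(\fa)\sum_{\lambda\in\fa/p\fa}\psi(\lambda)\Phi(\fa,\lambda).
\]

If $\Lambda'\subset\Lambda$ has index coprime to $p$, we identify $\Lambda'/p\Lambda'$ with $\Lambda/p\Lambda$. For $(n,p)=1$, define
\[
T_n\Phi(\Lambda,\lambda)=n^{-\half}\sum_{[\Lambda:\Lambda']=n}\Phi(\Lambda',\lambda),\qquad S_n\Phi(\Lambda,\lambda)=\Phi(\Lambda,n\lambda).
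\]
These operators commute with each other and with the action of $G$. We have $T_nT_{n'}=T_{nn'}$ for $(n,n')=1$, and for primes $\ell\ne p$,
\begin{align}\label{hecke}
T_\ell^*=T_\ell S_\ell,\qquad T_\ell^2=T_{\ell^2}+S_\ell^{-1}.
\end{align}
Let $\mathcal{P}(L)$ be the set of primes in $(L,2L]$, where $1\le L<p/2$. An \emph{amplifier of length $L$} is an operator
\[
\A=\frac1{|\mathcal{P}(L)|}\sum_{\ell\in\mathcal{P}(L)}c_\ell T_\ell,\qquad|c_\ell|\le1.
\]

\subsection{Smoothing}
For $h\in C_c(G)$, put $R(h)\Phi(\Lambda,\lambda)=\int_Gh(\sigma)\Phi(\sigma\Lambda,\sigma\lambda)\,d\sigma$. Let $\rho_\theta\in G$ be rotation by $\theta$. Choose a basis $Y_1,Y_2,Y_3$ of the Lie algebra which is orthonormal for a rotation invariant inner product, and put $\Omega=(Y_1^2+Y_2^2+Y_3^2)^4$. This operator preserves weights. We write
\[
\mathcal{S}(\Phi)=\|\Phi\|+\|\Omega\Phi\|.
\]

\begin{lemma}\label{smooth}
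There are $h_1,h_2\in C_c^2(G)$, depending only on $m$, such that
\begin{align}\label{equiv}
h_j(\rho_\theta\sigma\rho_{\theta'})=e^{-im(\theta+\theta')}h_j(\sigma),
\end{align}
and such that $\Phi=R(h_1)\Phi+R(h_2)\Omega\Phi$ for every smooth $\Phi$ of weight $m$.
\end{lemma}
\proof
On the three-dimensional group $G$, the operator $\Omega$ is elliptic of order $8$ and formally self-adjoint. A local fundamental solution at the identity is therefore of class $C^2$, and it is smooth elsewhere. Let $h_2$ be a smooth truncation of it. Then $\Omega h_2$ is the Dirac mass minus some $h_1\in C_c^\infty(G)$, which gives the identity. Since $\Phi$ and $\Omega\Phi$ have weight $m$, the identity persists when $h_j(\sigma)$ is replaced by the average of $e^{im(\theta+\theta')}h_j(\rho_\theta\sigma\rho_{\theta'})$ over $\theta$ and $\theta'$.
\endproof

Below, $\gamma$ always denotes an $\mathbb{R}$-linear map of $\mathbb{C}$ with positive determinant. A function on $G$ is evaluated at $\gamma$ by first rescaling $\gamma$ to have determinant $1$. For $h\in\{h_1,h_2\}$, define the continuous, compactly supported function
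\[
F_h(\Lambda,\lambda)=\sum_{\fa\in\mathcal{R}}\xi(\fa)\sum_{\gamma\fa=\Lambda}\overline{h(\gamma)}\ \overline\psi(\gamma^{-1}\lambda).
\]
Then $S_nF_h=\overline\psi(n)F_h$, and unfolding the integral over $\mathcal{L}$ shows that
\begin{align}\label{riesz}
P(R(h)\Phi)=\langle\Phi,F_h\rangle.
\end{align}

\subsection{Waldspurger's formula}
Let $g$ and $\xi$ be as in Theorem \ref{general}(b), and view $g$ as a function of lattices up to homothety. We use Waldspurger's formula in the explicit form of \cite[Theorem 4.1]{marwhi} or \cite[Theorem 1.8]{cst}, which gives
\begin{align}\label{wald}
L(\thalf,g\times\xi)\asymp_g\frac1{p\sqrt q}\Big|\sum_{\mathfrak{c}\in\mathrm{Pic}(\mathbb{Z}+p\OO)}\overline\xi(\mathfrak{c})g(\mathfrak{c})\Big|^2.
\end{align}
We also need a lower bound for the Hecke eigenvalues of the fixed form $g$. There is a constant $c_0=c_0(g)\ge1$ such that
\begin{align}\label{lower}
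\sum_{\ell\in\mathcal{P}(L)}|\lambda_g(\ell)|\gg L^{1-\epsilon}\qquad\text{for }L\ge c_0.
\end{align}
This follows by H\"older's inequality from two standard estimates for sums over $\mathcal{P}(L)$. The prime number theorem for $L(s,g\times g)$ gives $\sum\lambda_g(\ell)^2\gg L/\log L$, and the Rankin--Selberg bound for the symmetric square lift gives $\sum\lambda_g(\ell)^4\ll L^{1+\epsilon}$. For part (a) we take $c_0=1$.

\subsection{Hypergeometric sums}
Write $E=\OO/p\OO$. For $y\in\F_p\setminus\{0,1\}$, let
\[
H(y)=p^{-\half}\sum_{\substack{s\in E\\ \N s=y}}\psi(1+s).
\]
We will evaluate $H(v/u)$ only when $u\not\equiv v\bmod p$, and we set $H(v/u)=0$ if $p\mid uv$.

\begin{lemma}\label{sheaf}
The function $-H$ is the trace function of a lisse sheaf $\mathcal{H}$ on $\mathbb{P}^1\setminus\{0,1,\infty\}$ over $\F_p$ which has rank $2$, is pure of weight $0$, and is everywhere tame. Its geometric monodromy group contains $SL_2$, and its local monodromies at $0$ and $\infty$ are not scalar. In particular $|H(y)|\le2$.
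\end{lemma}
\proof
Let $\mathbf{T}$ be the torus $\mathrm{Res}_{E/\F_p}\mathbb{G}_m$, and let $\mathcal{K}_\psi$ be the rank one sheaf on $\mathbf{T}$ with trace function $\psi$. Consider the norm map $\N:\{s\in\mathbf{T}:1+s\in\mathbf{T}\}\to\mathbb{G}_m$. The complex $R\N_!\mathcal{K}_\psi(1+s)$ has trace function $p^\half H$.

Over $\F_{p^2}$ the torus becomes $\mathbb{G}_m^2$, the norm becomes multiplication, and $\psi$ becomes a pair of characters $(\chi_1,\chi_2)$. Both are nontrivial, because $\psi$ is primitive. After the substitution $s\to-s$, our complex is the multiplicative convolution of the Kummer sheaves of $\chi_1(1-s)$ and $\chi_2(1-s)$. Up to a constant twist, this is Katz's hypergeometric complex with the disjoint parameters $(1,1;\chi_1,\chi_2)$.

By \cite[Theorem 8.4.2]{katz}, it consists of the single sheaf $R^1\N_!$, which on $\mathbb{P}^1\setminus\{0,1,\infty\}$ is lisse of rank $2$, tame, geometrically irreducible and, in our normalization, pure of weight $1$. The same theorem says that the local monodromies at $0$ and $\infty$ have one Jordan block for each distinct character in $(1,1)$ and $(\chi_1,\chi_2)$ respectively. So neither is scalar, and the first is unipotent. An irreducible algebraic subgroup of $GL_2$ with a nontrivial unipotent element contains $SL_2$. We take $\mathcal{H}$ to be the half Tate twist of this sheaf.
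\endproof

The next lemma is an instance of the Goursat--Kolchin--Ribet principle; compare \cite[Section 1.8]{katz} and \cite{fkm2}.

\begin{lemma}\label{products}
For $1\le a\le2r$, let $H_a\in\{H,\overline H\}$, and let $(i_a,j_a)$ be integers with $-\frac p2<j_a<i_a<\frac p2$. Suppose that one of these $2r$ pairs occurs exactly once. Then for every $b\in\F_p$,
\[
\sum_{y\in\F_p}e\Big(\frac{by}p\Big)\prod_{a=1}^{2r}H_a\Big(\frac{y+j_a}{y+i_a}\Big)\ll_r p^\half.
\]
\end{lemma}
\proof
Let $\mathcal{H}_{ij}$ be the pullback of $\mathcal{H}$ by $y\mapsto(y+j)/(y+i)$. Its geometric monodromy is Zariski dense in $PGL_2$. On the affine line, this projective representation is ramified exactly at $-i$ and $-j$. Distinct pairs thus have distinct ramification sets, so no two of the representations differ by an automorphism of $PGL_2$.

Since $PGL_2$ is simple, Goursat's lemma shows that the joint monodromy of the distinct $\mathcal{H}_{ij}$ is dense in $\prod PGL_2$. The derived group of its Zariski closure in $\prod GL_2$ is therefore $\prod SL_2$.

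The product over $a$ is the trace function of a tensor product of the $\mathcal{H}_{ij}$ and their duals. Take the factor $SL_2$ of the pair which occurs once. Its element $-1$ acts on the whole tensor product as $-1$, so the tensor product has no geometric quotient of rank one. Hence $H_c^2$ vanishes after twisting by the Artin--Schreier sheaf of $e(by/p)$. The Euler--Poincar\'e formula gives $\dim H^1_c\ll_r1$, and Deligne's theorem \cite{del} completes the proof.
\endproof


\section{Preliminary work}

In this section we pass from the two $L$-values to a single $L^2$-norm, and from that norm to a trilinear form.

\begin{lemma}\label{suffices}
To prove Theorem \ref{general} for a given $\B$, it is enough to find $J\in\{1,2\}$ and lengths $c_0\le L_1,\dots,L_J<p/2$ such that
\begin{align}\label{need}
\|(\A_1\cdots\A_J)^*F_h\|^2\ll p^\epsilon q^\half\B
\end{align}
for $h\in\{h_1,h_2\}$ and all amplifiers $\A_j$ of length $L_j$.
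\end{lemma}
\proof
By Lemma \ref{smooth}, \eqref{riesz} and the Cauchy--Schwarz inequality, \eqref{need} implies that
\begin{align}\label{period}
P(\A_1\cdots\A_J\Phi)\ll p^\epsilon q^{\frac14}\B^\half\mathcal{S}(\Phi)
\end{align}
for every smooth $\Phi$ of weight $m$.

For part (b), take $\Phi(\Lambda,\lambda)=g(\mathbb{Z}\lambda+p\Lambda)$. Then $T_\ell\Phi=\lambda_g(\ell)\Phi$ and $\mathcal{S}(\Phi)^2\ll p$. As $\fa$ runs over $\mathcal{R}$ and $\lambda$ runs over the generators of $\fa/p\fa$ modulo $\F_p^\times$, the lattice $\mathfrak{c}=\mathbb{Z}\lambda+p\fa$ runs once over $\mathrm{Pic}(\mathbb{Z}+p\OO)$, and $\xi(\mathfrak{c})=\xi(\fa)\overline\psi(\lambda)$. So $P(\Phi)$ is the sum in \eqref{wald}. Choose $c_\ell=\mathrm{sgn}\,\lambda_g(\ell)$ in each amplifier. Then \eqref{lower} and \eqref{period} give $|P(\Phi)|^2\ll p^{1+\epsilon}q^\half\B$, as required.

For part (a), we use incomplete Eisenstein series. Let $V$ be smooth and supported in $[\frac18,4]$, and let $0<X\le X_0$. For $\Lambda$ scaled to have the same covolume $\half\sqrt q$ as $\OO$, put
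\[
\Phi_{V,X}(\Lambda,\lambda)=\frac1{\sqrt X}\sum_{c\in\F_p^\times}\psi(c)\sum_{\substack{\omega\in\Lambda\text{ primitive}\\ \omega\equiv c\lambda\bmod p\Lambda}}\Big(\frac\omega{|\omega|}\Big)^mV\Big(\frac{|\omega|^2}X\Big).
\]
This has weight $m$. Writing $\fn=\omega\fa^{-1}$ for $\omega\in\fa$, we find
\begin{align}\label{primsum}
P(\Phi_{V,X})=\frac2{\sqrt X}\sum_{\fn\text{ primitive}}\xi(\fn)V\Big(\frac{\N\fn}X\Big),
\end{align}
where an ideal is primitive if no rational prime divides it.

We first bound the norm. The quantity $X\|\Phi_{V,X}\|^2$ is at most $\sup|V|^2$ times the integral over $\mathcal{L}$ of the number of pairs of primitive vectors $\omega,\omega'$ which have length $\asymp\sqrt X$ and are proportional modulo $p$. By Siegel's mean value formula, there are $O(X/\sqrt q)$ choices of $\omega$ on average. Given $\omega$, the area $\Im(\overline\omega\omega')$ is a multiple of $\half p\sqrt q$ of size $O(X)$, so it takes $O(p^\epsilon)$ values. Each value fixes $\omega'$ modulo $\mathbb{Z}\omega$, which leaves $O(1)$ choices. The Lie algebra acts on $\omega$ by linear vector fields, so the same count applies to $\Omega\Phi_{V,X}$. Thus
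\begin{align}\label{sob}
\mathcal{S}(\Phi_{V,X})\ll p^\epsilon q^{-\frac14}\max_{j\le8}\sup|V^{(j)}|.
\end{align}

Next we compute the action of $T_\ell$. A primitive vector of a sublattice of index $\ell$ has the form $\omega$ or $\ell\omega$, with $\omega$ primitive in $\Lambda$. For a given $\omega$, the first form occurs in one sublattice and the second in the other $\ell$. It follows that
\begin{align}\label{eisT}
T_\ell\Phi_{V,X/\ell}=\Phi_{V,X}+\psi(\ell)\Phi_{V,X/\ell^2}.
\end{align}

Now let $V$ be as in \eqref{afe}, and put $s(X)=P(\Phi_{V,X})$. This vanishes for $X<\half$. Let $(\mathcal{D}_js)(X)$ be the average of $\psi(\ell)s(X/\ell^2)$ over $\ell\in\mathcal{P}(L_j)$. By \eqref{eisT}, the value of $\prod_j(1+\mathcal{D}_j)s$ at $X$ is the average of
\[
P\big(T_{\ell_1}\cdots T_{\ell_J}\Phi_{V,X/(\ell_1\cdots\ell_J)}\big)
\]
over $\ell_j\in\mathcal{P}(L_j)$.

To separate the $\ell_j$ from the test function, write $x^\half V(x)=\int\widehat V(\tau)x^{i\tau}d\tau$, where $\widehat V$ decays rapidly. Let $V_\tau(x)=x^{-\half+i\tau}V^\sharp(x)$, where $V^\sharp$ is a fixed smooth function which equals $1$ on $[\frac14,2]$ and is supported in $[\frac18,4]$. With $L=L_1\cdots L_J$, we have
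\[
\Phi_{V,X/(\ell_1\cdots\ell_J)}=\int_{-\infty}^\infty\widehat V(\tau)\Big(\frac{\ell_1\cdots\ell_J}L\Big)^{i\tau}\Phi_{V_\tau,X/L}\,d\tau.
\]
So \eqref{period} and \eqref{sob} show that $\prod_j(1+\mathcal{D}_j)s\ll p^\epsilon\B^\half$ on $(0,X_0]$.

On bounded functions on $(0,X_0]$ which vanish below $\half$, the operator $\mathcal{D}_j$ has norm at most $1$ and is nilpotent of order $O(\log p)$. Hence $1+\mathcal{D}_j$ has an inverse of norm $O(\log p)$, and $s(X)\ll p^\epsilon\B^\half$. Finally, by \eqref{primsum}, the normalized sum in \eqref{afe} equals $\half\sum_{d\ge1}\psi(d)d^{-1}s(X/d^2)$. This proves part (a).
\endproof

From now on we fix $h\in\{h_1,h_2\}$ and write $F=F_h$.

\begin{lemma}\label{geometric}
There is a function $\phi\in C_c^2(\mathbb{R})$, depending only on $h$, and there are sequences $\alpha(u),\beta(u)\ll u^\epsilon$, such that for all $n\ll p/q$ coprime to $p$ we have
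\begin{align}\label{formula}
\langle T_nF,F\rangle=\sqrt{\frac pn}\sum_{\substack{u,v\ge1\\ u-v=qn}}\alpha(u)\beta(v)H\Big(\frac vu\Big)\phi\Big(\sqrt{\frac v{qn}}\Big)+O\Big(p^{1+\epsilon}\sqrt{\frac qn}\Big).
\end{align}
In particular,
\begin{align}\label{trivial}
\langle T_nF,F\rangle\ll p^\epsilon q^\half\big(pn^{-\half}+(pqn)^\half\big).
\end{align}
\end{lemma}
\proof
By \eqref{riesz}, the left hand side of \eqref{formula} is $P(T_nR(h)F)$. Inserting the definitions, this equals
\begin{align}\label{unfolded}
n^{-\half}\sum_{\fa,\fb\in\mathcal{R}}\xi(\fa)\overline\xi(\fb)\sum_{\substack{\gamma\fa\subset\fb\\ [\fb:\gamma\fa]=n}}\tilde h(\gamma)C(\gamma),
\end{align}
where
\[
\tilde h(\gamma)=\int_Gh(\sigma)\overline{h(\sigma\gamma)}\,d\sigma,\qquad C(\gamma)=\frac1{p-1}\sum_{z\in E^\times}\psi(\gamma z)\overline\psi(z).
\]
Trivially $|C(\gamma)|\le p+1$. By \eqref{equiv}, the value of $\tilde h$ at the element $z\mapsto az+b\overline z$ of $G$ is $(a/|a|)^m\phi(|b|)$, for some $\phi\in C_c^2(\mathbb{R})$.

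We now parametrize the maps $\gamma$. Write $\gamma z=(Az+B\overline z)/\delta$ with $A,B\in K$. We claim that $\gamma\fa\subset\fb$ if and only if
\begin{align}\label{conditions}
A\fa\subset\fb,\qquad B\overline\fa\subset\fb,\qquad A+B\equiv0\bmod\delta.
\end{align}
The congruence makes sense because $\fa$ and $\fb$ are coprime to $q$. To prove the claim, put $\varpi=\half(1+\delta)$. Then
\[
Az=\gamma(\varpi z)-\overline\varpi\gamma(z),\qquad B\overline z=\varpi\gamma(z)-\gamma(\varpi z),
\]
so the first two conditions are necessary. When they hold, $Az+B\overline z$ lies in $\fb$ for $z\in\fa$, and is congruent to $(A+B)z$ modulo $\delta$. The claim follows.

Introduce the integral ideals $\mathfrak{A}=A\fa\fb^{-1}$ and $\mathfrak{B}=B\overline\fa\fb^{-1}$, with norms $u$ and $v$. Since $\det\gamma=(\N A-\N B)/q$, the condition on the index reads $u-v=qn$. Moreover
\[
\tilde h(\gamma)=\Big(\frac{A/\delta}{|A/\delta|}\Big)^m\phi\Big(\sqrt{\frac v{qn}}\Big),
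\]
so that only $u,v\ll qn\ll p$ contribute.

If $B=0$, then $\gamma\fa\fb^{-1}$ is an integral ideal of norm $n$. There are $O(q^\half p^\epsilon)$ such triples $(\fa,\fb,\gamma)$, and their contribution falls within the error term.

Next, fix nonzero integral ideals $\mathfrak{A},\mathfrak{B}$ with $u-v=qn$. Because the class number is odd, exactly one pair $\fa,\fb\in\mathcal{R}$ has $\fa\fb^{-1}$ in the class of $\mathfrak{A}$ and $\overline\fa\fb^{-1}$ in the class of $\mathfrak{B}$. Then $A$ and $B$ are determined up to sign, and
\[
A^2\equiv\N A\equiv\N B\equiv B^2\bmod\delta.
\]
So the congruence in \eqref{conditions} holds for exactly two of the four choices of signs if $q\nmid u$, and for all four if $q\mid u$.

There are $O(1)$ pairs $(u,v)$ with $p\mid uv$. They contribute $O(p^{1+\epsilon}n^{-\half})$ to \eqref{unfolded}. For all other pairs, $A$ and $B$ are units in $E$. The map $z\mapsto\overline z/z$ sends $E^\times$ onto the elements of norm $1$, with kernel $\F_p^\times$. Therefore
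\[
C(\gamma)=\psi(A/\delta)\sum_{\N s=1}\psi(1+sB/A)=\psi(A/\delta)\,p^\half H(v/u).
\]
The characters in \eqref{unfolded} now combine to give $\xi(\mathfrak{A})\overline\xi(\delta\OO)$. We obtain \eqref{formula} with
\[
\alpha(u)=2(1+\mathbf{1}_{q\mid u})\,\overline\xi(\delta\OO)\sum_{\N\mathfrak{A}=u}\xi(\mathfrak{A}),\qquad\beta(v)=\sum_{\N\mathfrak{B}=v}1.
\]
The bound \eqref{trivial} follows from $|H|\le2$.
\endproof

We return to \eqref{need}. On functions which satisfy $S_n\Phi=\overline\psi(n)\Phi$, as $F$ does, the relations \eqref{hecke} give
\begin{align}\label{square}
\A_j\A_j^*=b_j+\sum_{L_j^2<w\le4L_j^2}x_j(w)T_w,\qquad b_j\ll\frac{p^\epsilon}{L_j},\quad x_j(w)\ll\frac{p^\epsilon}{L_j^2}.
\end{align}
So we need to sum \eqref{formula} over $n$.

Let $D,W<p/2$ be positive integers with $DW\asymp L^2\ll p/q$. Let $x'(d)\ll p^\epsilon/D$ and $x(w)\ll p^\epsilon/W$ be supported on $D\ll d\le D$ and $W\ll w\le W$. In \eqref{formula} with $n=dw$, we may restrict to $u,v\le U$, for some $U\asymp qL^2$ with $U\ge qDW$. We then open $\phi$ by Mellin inversion on the line $\Re(s)=\epsilon$, where its transform is $O((1+|s|)^{-2})$. This separates $v$, $d$ and $w$, and yields
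\begin{align}\label{reduction}
\sum_{d,w}x'(d)x(w)\langle T_{dw}F,F\rangle\ll p^\epsilon\Big(\frac{pq^\half}L+\frac{p^\half}{L^3}\sup\sum_{d\le D}|\Sigma(qd)|\Big).
\end{align}
Here
\[
\Sigma(Q)=\sum_{\substack{1\le u,v\le U,\ 1\le w\le W\\ u-v=Qw}}\alpha_u\beta_vx_wH\Big(\frac vu\Big),
\]
and the supremum is over all sequences $\alpha_u,\beta_v,x_w$ which are bounded by $1$ and do not depend on $d$.


\section{The case of one amplifier}

In this section we prove \eqref{need} with $J=1$ and $\B$ as in \eqref{B1}.

\subsection{Application of additive shifts}
Extend $\alpha_u$, $\beta_v$ and $x_w$ by zero outside their ranges. For $y\in\F_p$, let $M(y)$ be the matrix with rows $1\le i\le W$, columns $-W<j\le W$, and entries
\[
M_{ij}(y)=x_{i-j}H\Big(\frac{y+j}{y+i}\Big).
\]
The entry is understood to be zero unless $1\le i-j\le W$. We write $\|M(y)\|$ for the operator norm.

\begin{lemma}\label{shift}
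If $Q\ge 1$ is coprime to $p$ and $QW\le U$, then
\[
|\Sigma(Q)|\le\sqrt2\sum_{|n|\le U}\|M(n\overline Q)\|,
\]
where $\overline Q$ is the inverse of $Q$ modulo $p$.
\end{lemma}
\proof
For each $1\le i\le W$, substitute $u=n+Qi$ and $w=i-j$, so that $v=n+Qj$. Only $|n|\le U$ can occur. Modulo $p$, the ratio $v/u$ equals $(n\overline Q+j)/(n\overline Q+i)$. Averaging over $i$ gives the identity
\[
\Sigma(Q)=\frac1W\sum_{|n|\le U}\sum_{i,j}\alpha_{n+Qi}\,M_{ij}(n\overline Q)\,\beta_{n+Qj}.
\]
The two vectors in the inner sum have norms at most $\sqrt W$ and $\sqrt{2W}$.
\endproof

\subsection{Application of the trace method}

\begin{lemma}\label{trace}
For every arithmetic progression $\mathcal{I}\subset\F_p$ and every integer $r\ge1$,
\[
\sum_{y\in\mathcal{I}}\|M(y)\|^{2r}\ll|\mathcal{I}|\,W^{r+1}+W^{2r}p^\half\log p.
\]
\end{lemma}
\proof
We have
\[
\|M(y)\|^{2r}\le\mathrm{tr}\big(M(y)M(y)^*\big)^r=\sum_{\substack{i_1,\dots,i_r\\ j_1,\dots,j_r}}\prod_{a=1}^rM_{i_aj_a}(y)\overline{M_{i_{a+1}j_a}(y)},
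\]
where $i_{r+1}=i_1$. Each term describes a closed walk of length $2r$ in the bipartite graph on the rows and columns.

Suppose first that every edge of the walk is used at least twice. Then the walk spans a connected graph with at most $r$ edges, and hence with at most $r+1$ vertices. There are $O(W^{r+1})$ such walks, and each contributes $O(|\mathcal{I}|)$.

Each of the other $O(W^{2r})$ walks uses some edge exactly once. If its term is nonzero, then all its edges satisfy $-\frac p2<j<i<\frac p2$. Lemma \ref{products} applies, and after completing the sum over $\mathcal{I}$ it gives the bound $O(p^\half\log p)$.
\endproof

Since $U\ll p$, the residues $n\overline Q$ with $|n|\le U$ form $O(1)$ progressions. By Lemmas \ref{shift} and \ref{trace} and H\"older's inequality,
\begin{align}\label{trilinear}
\Sigma(Q)\ll p^\epsilon\,UW\Big(\frac1{W^{r-1}}+\frac{p^\half}U\Big)^{\frac1{2r}}.
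\end{align}

\subsection{Choice of the length}
Take
\begin{align}\label{length}
L=L_1=c_0\min\Big(\Big(\frac pq\Big)^{\frac r{2r+2}},\ p^{\frac14}q^{-\frac{r-1}{4r-2}}\Big).
\end{align}
Then $c_0\le L\ll p^{\frac14}$ and $L^2\ll p/q$. We expand $\|\A_1^*F\|^2=\langle\A_1\A_1^*F,F\rangle$ by \eqref{square}. The term $b_1$ contributes $O(p^{1+\epsilon}q^\half/L)$, by \eqref{trivial} and the assumption $q<p$. To the remaining terms we apply \eqref{reduction} and \eqref{trilinear}, with $D=1$, $W=\lceil4L^2\rceil$ and $U\asymp qL^2$. The result is
\[
\|\A_1^*F\|^2\ll p^\epsilon q^\half\Big(\frac pL+(pq)^\half L^{\frac1r}+(pq)^\half\Big(\frac{p^\half}q\Big)^{\frac1{2r}}L^{1-\frac1r}\Big).
\]
The second and third terms in the bracket increase with $L$. They equal $p/L$ at the first and second entries of the minimum in \eqref{length}, respectively. So the bracket is $O(p/L)$, and $p/L\ll\B$. This proves \eqref{need} for \eqref{B1}, and with it Theorem \ref{main}.


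\section{The case of two amplifiers}

In this section we prove \eqref{need} with $J=2$ and $\B$ as in \eqref{B2}, so we assume $q\le p^\half$. When $q$ is small, the progression in Lemma \ref{shift} is too short to be of much use. We make up for this by factoring the amplifier, so that one factor supplies many dilates of the progression.

\subsection{Choice of the lengths}
Take
\[
L_1=p^{\frac18},\qquad L_2\asymp p^{\frac5{32}}q^{-\frac14},\qquad L=L_1L_2\asymp p^{\frac9{32}}q^{-\frac14},
\]
with $L_2$ adjusted by a bounded factor so that $\mathcal{P}(L_1)$ and $\mathcal{P}(L_2)$ are disjoint. Then $L_2\gg p^{1/32}$, $L^2\ll p/q$ and $p/L\asymp\B$.

Multiply the two expansions \eqref{square}. By \eqref{trivial}, the three terms which involve $b_1$ or $b_2$ contribute
\[
\ll p^\epsilon q^\half\Big(\frac pL+(pq)^\half\frac{L_1}{L_2}+(pq)^\half\frac{L_2}{L_1}\Big)\ll p^\epsilon q^\half\big(\B+p^{\frac{15}{32}}q^{\frac34}+p^{\frac{17}{32}}q^{\frac14}\big)
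\]
to the left hand side of \eqref{need}. This is admissible, as $q\le p^\half$. The fourth term is the sum \eqref{reduction} with $W=\lceil4L_1^2\rceil$ and $D=\lceil4L_2^2\rceil$. For these values,
\begin{align}\label{sizes}
W\asymp p^{\frac14},\qquad UD\asymp qL^2L_2^2\asymp p^{\frac78},\qquad UDW\asymp qL^4.
\end{align}

\subsection{Application of H\"older's inequality}
Let $\nu(y)$ count the pairs $|n|\le U$, $1\le d\le D$ with $n\equiv qdy\bmod p$. Clearly $\sum_y\nu(y)\ll UD$. Since $2UD<p$, a congruence $nd'\equiv n'd\bmod p$ between two such pairs is an equality. The divisor bound then gives
\[
\sum_y\nu(y)^2\ll D^2+p^\epsilon UD\ll p^\epsilon UD.
\]
The matrix $M(y)$ does not depend on $d$. So by Lemma \ref{shift}, and Lemma \ref{trace} with $r=3$ and $\mathcal{I}=\F_p$, we have
\begin{align*}
\sum_{d\le D}|\Sigma(qd)|&\ll\sum_y\nu(y)\|M(y)\|\le\Big(\sum_y\nu(y)\Big)^{\frac23}\Big(\sum_y\nu(y)^2\Big)^{\frac16}\Big(\sum_y\|M(y)\|^6\Big)^{\frac16}\\
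&\ll p^\epsilon(UD)^{\frac56}\big(pW^4+p^\half W^6\big)^{\frac16}\ll p^{-\frac1{16}+\epsilon}qL^4,
\end{align*}
where the last step uses \eqref{sizes}. The right hand side of \eqref{reduction} is therefore
\[
\ll p^\epsilon q^\half\Big(\frac pL+p^{\frac7{16}}q^\half L\Big)\ll p^\epsilon q^\half\,p^{\frac{23}{32}}q^{\frac14}.
\]
This proves \eqref{need} for \eqref{B2}, and completes the proof of Theorem \ref{general}.


\begin{thebibliography}{99}

\bibitem{blohar} V. Blomer and G. Harcos, \emph{Hybrid bounds for twisted $L$-functions}, J. Reine Angew. Math. \textbf{621} (2008).

\bibitem{blopas} V. Blomer and A. Pascadi, \emph{Bilinear forms with Kloosterman sums via quadratic characters}, arXiv:2607.24311.

\bibitem{bur} D. A. Burgess, \emph{On character sums and primitive roots}, Proc. London Math. Soc. (3) \textbf{12} (1962).

\bibitem{byk} V. A. Bykovski\u{\i}, \emph{A trace formula for the scalar product of Hecke series and its applications}, J. Math. Sci. \textbf{89} (1998).

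\bibitem{cst} L. Cai, J. Shu, and Y. Tian, \emph{Explicit Gross--Zagier and Waldspurger formulae}, Algebra Number Theory \textbf{8} (2014).

\bibitem{coniwa} J. B. Conrey and H. Iwaniec, \emph{The cubic moment of central values of automorphic $L$-functions}, Ann. of Math. (2) \textbf{151} (2000).

\bibitem{del} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980).

\bibitem{dfi} W. Duke, J. Friedlander, and H. Iwaniec, \emph{Bounds for automorphic $L$-functions}, Invent. Math. \textbf{112} (1993).

\bibitem{feiwhi} B. Feigon and D. Whitehouse, \emph{Averages of central $L$-values of Hilbert modular forms with an application to subconvexity}, Duke Math. J. \textbf{149} (2009).

\bibitem{fkm1} \'E. Fouvry, E. Kowalski, and Ph. Michel, \emph{Algebraic twists of modular forms and Hecke orbits}, Geom. Funct. Anal. \textbf{25} (2015).

\bibitem{fkm2} \'E. Fouvry, E. Kowalski, and Ph. Michel, \emph{A study in sums of products}, Philos. Trans. Roy. Soc. A \textbf{373} (2015).

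\bibitem{grozag} B. Gross and D. Zagier, \emph{Heegner points and derivatives of $L$-series}, Invent. Math. \textbf{84} (1986).

\bibitem{harmic} G. Harcos and Ph. Michel, \emph{The subconvexity problem for Rankin--Selberg $L$-functions and equidistribution of Heegner points. II}, Invent. Math. \textbf{163} (2006).

\bibitem{helrad} H. Helfgott and M. Radziwi\l\l, \emph{Expansion, divisibility and parity}, arXiv:2103.06853.

\bibitem{hmss} R. Holowinsky, R. Munshi, P. Sharma, and J. Streipel, \emph{Sub-Weyl bound for $GL(2)$ via trivial delta}, arXiv:2503.00656.

\bibitem{humyan} P. Humphries and L. Yang, \emph{Rankin--Selberg subconvexity via spectral reciprocity}, arXiv:2606.11451.

\bibitem{iwakow} H. Iwaniec and E. Kowalski, \emph{Analytic number theory}, AMS Colloquium Publications \textbf{53}, 2004.

\bibitem{katz} N. M. Katz, \emph{Exponential sums and differential equations}, Annals of Mathematics Studies \textbf{124}, 1990.

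\bibitem{khan1} R. Khan, \emph{Subconvexity bounds for twisted $L$-functions}, Q. J. Math. \textbf{72} (2021).

\bibitem{khan2} R. Khan, \emph{Subconvexity bounds for twisted $L$-functions, II}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem{marwhi} K. Martin and D. Whitehouse, \emph{Central $L$-values and toric periods for $GL(2)$}, Int. Math. Res. Not. (2009).

\bibitem{michel} Ph. Michel, \emph{The subconvexity problem for Rankin--Selberg $L$-functions and equidistribution of Heegner points}, Ann. of Math. (2) \textbf{160} (2004).

\bibitem{micram} Ph. Michel and D. Ramakrishnan, \emph{Consequences of the Gross/Zagier formulae: stability of average $L$-values, subconvexity, and non-vanishing mod $p$}, arXiv:0709.4668.

\bibitem{mil} D. Mili\'cevi\'c, \emph{Sub-Weyl subconvexity for Dirichlet $L$-functions to prime power moduli}, Compos. Math. \textbf{152} (2016).

\bibitem{petyou} I. Petrow and M. P. Young, \emph{The Weyl bound for Dirichlet $L$-functions of cube-free conductor}, Ann. of Math. (2) \textbf{192} (2020).

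\bibitem{ven} A. Venkatesh, \emph{Sparse equidistribution problems, period bounds and subconvexity}, Ann. of Math. (2) \textbf{172} (2010).

\bibitem{yang} L. Yang, \emph{Symmetric spectral reciprocity for $GL(2)$ and uniform subconvexity}, arXiv:2607.04476.

\end{thebibliography}

\end{document}
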